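\documentclass[11pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Lipschitz symplectomorphisms of convex domains \\ and symplectic displacement energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

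\begin{document}
\maketitle

\begin{abstract}
We prove Gromov's non-squeezing theorem, in every dimension, for bi-Lipschitz embeddings which are symplectic almost everywhere and whose image is convex or, more generally, has Clarke regular boundary.
Nothing is assumed about the singular set of the map.
We also show that bi-Lipschitz symplectomorphisms between convex bodies preserve all generalized characteristics, and hence the Ekeland--Hofer--Zehnder capacity.
Both results come from one fact: if $H$ is Clarke regular and $G$ is Lipschitz, then an inequality for $\{G,H\}$ which holds almost everywhere holds along every generalized trajectory of $H$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives lower bounds for the displacement energy of sets obtained from standard ones by Lipschitz symplectic maps.
Such maps preserve the symplectic form only outside a null set, and the periodic orbits that detect rigidity may lie inside that null set.
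We show that a one-sided regularity assumption, such as convexity, brings these orbits under control.
The problem is described in Section~\ref{subsec:problem} and the results in Section~\ref{subsec:results}.

\subsection{Displacement energy and Lipschitz maps}\label{subsec:problem}

Equip $\R^{2n}=\C^n$ with its standard symplectic form $\omega$, and set
\[
B(a):=\{z \mid \pi|z|^2\le a\},\qquad Z(b):=\{z \mid \pi|z_1|^2\le b\}.
\]
The Hofer norm of a compactly supported function $H$ on $[0,1]\times\R^{2n}$ is $\|H\|:=\int_0^1(\max H_t-\min H_t)\,dt$.
The \emph{displacement energy} $e(A,B)$ of two compact sets is the infimum of $\|H\|$ over the smooth $H$ whose time-one map moves $B$ off $A$, and $e(A):=e(A,A)$.
Hofer~\cite{Hof90,Hof93} showed that $e(B(a))=a$.
Compact subsets of $Z(b)$ have displacement energy at most $b$, so this recovers Gromov's theorem~\cite{Gro85}: a smooth symplectic embedding $B(a)\to Z(b)$ exists only if $a\le b$.

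A Lipschitz map $f$ is called \emph{symplectic} if $f^*\omega=\omega$ almost everywhere.
To our knowledge, it is unknown whether bi-Lipschitz symplectic embeddings obey Gromov's theorem.
The results of $C^0$ symplectic topology do not apply, because such a map is not known to be a uniform limit of smooth symplectic ones.

The difficulty can be seen on the hypersurface $f(\partial B(a))$.
If one smooths it, applies an existence theorem for closed characteristics, and passes to the limit, one obtains at best a closed \emph{generalized} characteristic, that is, a solution of a differential inclusion.
This curve may stay in the set where $f^{-1}$ is not differentiable, and then nothing evidently relates it to the Hopf circles of $\partial B(a)$.
In fact, bi-Lipschitz symplectomorphisms do not preserve generalized characteristics in general \cite[Example~3.8]{CDL26}.

\subsection{Main results}\label{subsec:results}

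We say that a Lipschitz function $H$ is \emph{one-sided} at a point if $H$ or $-H$ is regular there in the sense of Clarke (see Section~\ref{subsec:clarke}).
Convex, concave, semiconvex and $C^1$ functions are one-sided everywhere.
A compact domain is \emph{one-sided} if its boundary is locally the graph of a one-sided Lipschitz function.
Every convex body is of this kind, even one whose edges are dense in its boundary.

Our main theorem is the following.

\begin{theorem}[see Theorem~\ref{thm:energy}]\label{thm:intro-main}
Let $f\colon B(a)\to\R^{2n}$ be a bi-Lipschitz symplectic embedding whose image is convex or, more generally, a one-sided domain.
Then
\[
e(f(B(a)))\ge a.
\]
In particular, $f(B(a))\subset Z(b)$ implies $a\le b$.
\end{theorem}

The hypothesis concerns only the shape of the image.
We have not been able to remove it, so the problem for arbitrary bi-Lipschitz symplectic embeddings is left open.

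Theorem~\ref{thm:intro-main} rests on the invariance of the boundary dynamics.

\begin{theorem}[see Theorem~\ref{thm:char} and Corollary~\ref{cor:ehz}]\label{thm:intro-char}
Let $g\colon K\to K'$ be a bi-Lipschitz symplectic homeomorphism between Lipschitz domains, and assume that $K$ is one-sided.
Then $g$ sends every generalized characteristic of $K$ to a generalized characteristic of $K'$.
If $K$ and $K'$ are both convex, they have the same action spectrum and the same Ekeland--Hofer--Zehnder capacity.
\end{theorem}

This follows in turn from a statement about Poisson brackets.
Let $J$ be multiplication by $i$ and let $\partial H$ be Clarke's generalized gradient.

\begin{theorem}[see Theorem~\ref{thm:bracket}]\label{thm:intro-bracket}
Let $H_t(x)$ be measurable in $t$, uniformly Lipschitz in $x$, and one-sided in $x$.
Let $G(t,x)$ be a Lipschitz function such that
\[
\partial_tG+\{G,H\}\ge0\quad\text{almost everywhere}.
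\]
Then $G(t,\gamma(t))$ is non-decreasing for every solution $\gamma$ of $\dot\gamma\in J\partial H_t(\gamma)$.
\end{theorem}

The conclusion fails for differences of convex functions, already in $\R^4$ (Example~\ref{eg:saddle}).

Here is the idea of the proof.
Blowing up along $\gamma$ reduces the problem to the constant trajectory at the origin for a Hamiltonian $h\ge0$ which is convex and homogeneous of degree one.
We argue by downward induction on the dimension of the space $V$ of translations preserving $h$.
If $h$ has a zero outside $V$, a second blow-up enlarges $V$.
Otherwise the trajectories through the origin stay in $V$.
If the constant trajectory is the only one, it is a limit of typical trajectories, and along these the inequality holds.
If there are others, we replace the constant trajectory by a trip out and back along a line of $V$ at the two extreme admissible speeds.
In a frame moving at an extreme speed the Hamiltonian acquires a new zero, and the induction applies.

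Theorem~\ref{thm:intro-bracket} has two further consequences.
A Lipschitz isotopy generated by a one-sided Hamiltonian is a uniform limit of smooth Hamiltonian isotopies with converging Hamiltonians, so it obeys all the known lower bounds for the displacement energy (Theorem~\ref{thm:isotopy}).
Also, the $C^0$-rigidity of the Poisson bracket extends to pairs made of a one-sided function and an arbitrary Lipschitz function (Corollary~\ref{cor:poisson}).

\subsection{Related topics}

Asano--Ike~\cite{AI20} bounded $e(A,B)$ from below by the torsion of sheaves in Tamarkin's category, for arbitrary compact sets $A,B$ and smooth Hamiltonians.
Their stability theorem later led to the sheaf quantization of limits of Hamiltonian isotopies~\cite{AI24}.
The present work began with the question of which Lipschitz isotopies are such limits.

Bi-Lipschitz symplectic maps appear in Humili\`ere~\cite{Hum08} and Joksimovi\'c~\cite{Jok21}.
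Non-squeezing for smooth, nearly symplectic embeddings is due to M\"uller~\cite{Mul18}.
Sackel--Song--Varolgunes--Zhu~\cite{SSVZ21} quantified Gromov's theorem for smooth embeddings in terms of their Lipschitz constant.
The closest analogue of Theorem~\ref{thm:intro-main} is the theorem of Abbondandolo--Majer~\cite{AM15}, who proved non-squeezing in Hilbert space for convex images.

Theorem~\ref{thm:intro-char} may be compared with the theorems of Opshtein~\cite{Ops09} and Humili\`ere--Leclercq--Seyfaddini~\cite{HLS15}.
There the submanifolds are smooth and the map is a uniform limit of symplectomorphisms.
Generalized characteristics of convex bodies go back to Clarke~\cite{Cla81}; see also \cite{AO14,CH21}, and \cite{CDL26} for Lipschitz hypersurfaces.

The theory of DiPerna--Lions~\cite{DL89} and Ambrosio~\cite{Amb04} describes almost every trajectory of a rough vector field, whereas Theorem~\ref{thm:intro-bracket} concerns all of them.
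The averaging in Lemma~\ref{lem:typical} is a standard device of that theory.
The induction on $\dim V$ follows the pattern of Federer's dimension reduction.

\subsection{Organization}

Section~\ref{sec:prelim} collects what we need from symplectic geometry and non-smooth analysis.
Section~\ref{sec:bracket} proves Theorem~\ref{thm:intro-bracket}.
In Section~\ref{sec:energy} we deduce Theorems~\ref{thm:intro-char} and~\ref{thm:intro-main}, and then turn to examples and applications.

\section{Preliminaries on non-smooth Hamiltonian dynamics}\label{sec:prelim}

\subsection{Symplectic notions}

We use the conventions
\[
\omega(u,v)=\ip{Ju}{v},\qquad \lambda_x(v)=\tfrac12\omega(x,v),\qquad X_H=J\nabla H,\qquad \{G,H\}=\ip{\nabla G}{J\nabla H}.
\]
The \emph{action} of a Lipschitz path $c$ is $\int_c\lambda$.
It is continuous under uniform convergence of paths with bounded Lipschitz constants, since their derivatives then converge weakly.

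Let $W\subset\R^{2n}$ be a compact domain with smooth boundary and outer unit normal $\nu$.
Its \emph{characteristics} are the oriented integral curves of $J\nu$.
We denote by $A_{\min}(W)$ the infimum of the actions of the closed ones, with $\inf\emptyset=+\infty$.
The only hard input to Theorem~\ref{thm:intro-main} is the energy--capacity inequality for the Hofer--Zehnder capacity,
\begin{equation}\label{eq:energy-capacity}
c_{\mathrm{HZ}}(\Int W)\le e(W);
\end{equation}
see \cite{Hof93} and \cite[\S5.5]{HZ94}.
We use it through the following well-known consequence.

\begin{proposition}\label{prp:smooth}
Assume that some smooth primitive $\lambda'$ of $\omega$ on $\R^{2n}$ satisfies $\lambda'(J\nu)>0$ on $\partial W$.
Then $A_{\min}(W)\le e(W)$.
\end{proposition}

\begin{proof}
The Liouville field of $\lambda'$ points outward along $\partial W$.
Its backward flow embeds $(0,1]\times\partial W$ in $W$, with $\lambda'=r\,\lambda'|_{\partial W}$.
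Take a function of $r$ which is constant near $r=0$, vanishes near $r=1$, and has slope in $(-A_{\min}(W),0]$.
It extends smoothly to $W$ and has no non-constant orbit of period at most one.
Hence $A_{\min}(W)\le c_{\mathrm{HZ}}(\Int W)$, and \eqref{eq:energy-capacity} applies.
\end{proof}

\subsection{Generalized gradients (\cite[Chapter~2]{Cla83})}\label{subsec:clarke}

Let $H$ be Lipschitz near $x\in\R^N$.
The \emph{generalized gradient} $\partial H(x)$ is the convex hull of all limits of $\nabla H(x_k)$, where $x_k\to x$ are points of differentiability.
It is compact and convex, and $\partial(-H)=-\partial H$.
It is upper semicontinuous: every neighborhood of $\partial H(x)$ contains $\partial H(y)$ for $y$ near $x$.

\begin{definition}
The function $H$ is \emph{regular} at $x$ if, for every $v$, the limit
\[
H'(x;v):=\lim_{r\downarrow0}\frac{H(x+rv)-H(x)}{r}
\]
exists and equals $\max\{\ip{\xi}{v}\mid\xi\in\partial H(x)\}$.
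It is \emph{one-sided} at $x$ if $H$ or $-H$ is regular at $x$.
It is \emph{one-sided} if it is so at every point.
\end{definition}

Convex functions and $C^1$ functions are regular, and so are finite sums and finite maxima of regular functions.

We will use the following fact about restrictions (cf.\ \cite[Proposition~2.3.15]{Cla83}).
If $H(t,z)$ is one-sided at $(t,z)$ and $H_t:=H(t,\cdot)$, then
\begin{equation}\label{eq:partial}
\text{$H_t$ is one-sided at $z$, and $(\tau,\xi)\in\partial H(t,z)$ implies $\xi\in\partial H_t(z)$.}
\end{equation}
Indeed, the support function of $\partial H(x)$ is $H^\circ(x;v)=\limsup_{y\to x,\,r\downarrow0}(H(y+rv)-H(y))/r$.
For regular $H$ this gives
\[
H_t'(z;v)\le H_t^\circ(z;v)\le H^\circ((t,z);(0,v))=H_t'(z;v),
\]
which proves both assertions.

The next lemma will let us pass to the limit in a Poisson bracket.

\begin{lemma}\label{lem:strong}
Let $H$ be one-sided at $x_0$ and set $h:=H'(x_0;\cdot)$.
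Then $\nabla H(x_0+r\,\cdot)\to\nabla h$ in $L^1_{\mathrm{loc}}$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
We may assume that $H$ is regular at $x_0$.
Set $\xi_r(x):=\nabla H(x_0+rx)$ and work on a fixed ball.
The functions $(H(x_0+rx)-H(x_0))/r$ are uniformly Lipschitz and tend to $h$, so $\xi_r\to\nabla h$ weakly.

Consider $\varphi_r(x):=h(x)-\ip{\xi_r(x)}{x}$.
By upper semicontinuity, $\dist(\xi_r,\partial H(x_0))\to0$ uniformly.
As $h$ is the support function of $\partial H(x_0)$, the negative part of $\varphi_r$ tends to zero uniformly.
By weak convergence and Euler's identity $\ip{\nabla h(x)}{x}=h(x)$, the integral of $\varphi_r$ tends to zero.
Thus $\varphi_r\to0$ in $L^1$, and every sequence $r\downarrow0$ has a subsequence along which $\varphi_r\to0$ almost everywhere.

Let $x$ be a point where this convergence holds and $h$ is differentiable.
Any limit point $\xi$ of $\xi_r(x)$ satisfies $\ip{\xi}{\cdot}\le h$ with equality at $x$, so $\xi=\nabla h(x)$.
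Dominated convergence finishes the proof.
\end{proof}

\subsection{Generalized trajectories}

Let $I$ be an interval and $U\subset\R^{2n}$ an open set.
A \emph{Lipschitz Hamiltonian} on $I\times U$ is a function $H_t(x)$ which is measurable in $t$ and Lipschitz in $x$, uniformly in $t$.
A \emph{generalized trajectory} is a Lipschitz path $\gamma$ in $U$ with
\[
\dot\gamma(t)\in J\partial H_t(\gamma(t))\quad\text{for almost every $t$}.
\]
We write $H^k$ for the convolution of $H$ in the variable $x$ with a non-negative smooth kernel of mass one supported in the ball of radius $1/k$.

\begin{lemma}\label{lem:limit}
Let $\gamma_k$ be trajectories of $H^k$, defined on a compact interval and contained in a fixed compact subset of $U$.
As $k\to\infty$, a subsequence converges uniformly to a generalized trajectory of $H$.
\end{lemma}

\begin{proof}
The paths are uniformly Lipschitz, so a subsequence converges uniformly to some $\gamma$, and $\dot\gamma_k\to\dot\gamma$ weakly.
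By upper semicontinuity and convexity, $\dist(\dot\gamma_k(t),J\partial H_t(\gamma(t)))\to0$ for almost every $t$.
By Mazur's lemma, convex combinations of the tails of $(\dot\gamma_k)$ converge to $\dot\gamma$ almost everywhere.
The claim follows.
\end{proof}

\subsection{Lipschitz domains}\label{subsec:domains}

A compact set $K\subset\R^{2n}$ is a \emph{Lipschitz domain} if near each boundary point, after a translation and a unitary transformation, it has the form
\begin{equation}\label{eq:chart}
\{(s+it,z)\in\C\times\C^{n-1}\mid F:=s+H(t,z)\le0\}
\end{equation}
with $H$ Lipschitz.
It is \emph{one-sided} if these functions $H$ can be chosen one-sided.
For a convex body they can be chosen convex.

The outer unit normal $\nu$ is defined wherever $\partial K$ has a tangent hyperplane.
For $p\in\partial K$, let $N_K(p)$ be the convex cone generated by the limits of $\nu(p_k)$ with $p_k\to p$.
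In a chart,
\[
N_K(p)=\R_{\ge0}\cdot\partial F(p).
\]
Every element of $\partial F(p)$ has $s$-component $1$, so this cone is closed and contains no line.
For a convex body it is the usual normal cone.

A \emph{generalized characteristic} of $K$ is a Lipschitz path $\gamma$ in $\partial K$ with $\dot\gamma\in JN_K(\gamma)$ almost everywhere.
The notion does not depend on the choice of an increasing Lipschitz parametrization.

\section{Poisson brackets along generalized trajectories}\label{sec:bracket}

The aim of this section is the following precise form of Theorem~\ref{thm:intro-bracket}.

\begin{theorem}\label{thm:bracket}
Let $H$ be a Lipschitz Hamiltonian on $I\times U$, and let $G$ be a Lipschitz function on $I\times U$ with
\begin{equation}\label{eq:ae}
\partial_tG+\{G,H\}\ge0\quad\text{almost everywhere}.
\end{equation}
Let $\gamma\colon I\to U$ be a generalized trajectory, and assume that $H_t$ is one-sided at $\gamma(t)$ for almost every $t$.
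Then $t\mapsto G(t,\gamma(t))$ is non-decreasing.
\end{theorem}

\subsection{Reduction to homogeneous Hamiltonians}

\begin{definition}
Let $h\colon\R^{2n}\to\R$ be Lipschitz and positively homogeneous of degree one.
We say that $h$ has \emph{property} (M) if $G(\cdot,0)$ is non-decreasing for every Lipschitz function $G$ on $\R\times\R^{2n}$ such that $\partial_tG+\{G,h\}\ge0$ almost everywhere.
\end{definition}

Replacing $G(t,x)$ by $-G(-t,x)$ shows that $h$ has property (M) if and only if $-h$ does.

In the situation of Theorem~\ref{thm:bracket}, write $\dot\gamma(t)=J\xi(t)$.
For almost every $t$, define the \emph{model at time $t$} by
\begin{equation}\label{eq:model}
h_t(x):=H_t'(\gamma(t);x)-\ip{\xi(t)}{x}.
\end{equation}

\begin{lemma}\label{lem:reduction}
In the situation of Theorem~\ref{thm:bracket}, assume that $h_t$ has property \textup{(M)} for almost every $t$.
Then $t\mapsto G(t,\gamma(t))$ is non-decreasing.
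\end{lemma}

\begin{proof}
We may assume that $I$ is compact.
It suffices to show that the Lipschitz function $\ell(t):=G(t,\gamma(t))$ has $\ell'\ge0$ almost everywhere.

\medskip
\noindent(a)
For a positive integer $R$, let $B_R$ be the Euclidean ball of radius $R$ about the origin.
For large $k$, set
\[
Y_k(t,x):=J\nabla H_t(\gamma(t)+x/k)-\dot\gamma(t),\qquad
a_j^R(t):=\sup_{k\ge j}\|Y_k(t,\cdot)-J\nabla h_t\|_{L^1(B_R)}.
\]
By Lemma~\ref{lem:strong}, $a_j^R(t)\to0$ as $j\to\infty$ for almost every $t$.
In particular, $t\mapsto\nabla h_t$ is a bounded measurable map into the separable space $L^1(B_R)$.

Almost every interior point $t_0$ of $I$ has all the following properties.
The function $\ell$ is differentiable at $t_0$, the model $h_{t_0}$ has property (M), and $a_j^R(t_0)\to0$ for all $R$.
Moreover, $t_0$ is a Lebesgue point of all the functions $a_j^R$ and of all the maps $t\mapsto\nabla h_t\in L^1(B_R)$.
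Fix such a point.
Then, for every large $j$,
\[
\limsup_{k\to\infty}\int_{-R}^R\|Y_k(t_0+s/k,\cdot)-J\nabla h_{t_0}\|_{L^1(B_R)}\,ds\le2R\,a_j^R(t_0).
\]
Letting $j\to\infty$, we obtain
\begin{equation}\label{eq:strong}
Y_k(t_0+s/k,x)\longrightarrow J\nabla h_{t_0}(x)\quad\text{in }L^1_{\mathrm{loc}}(\R\times\R^{2n}).
\end{equation}

\medskip
\noindent(b)
Define
\[
G_k(s,x):=k\Bigl(G\bigl(t_0+s/k,\ \gamma(t_0+s/k)+x/k\bigr)-\ell(t_0)\Bigr).
\]
These functions are uniformly Lipschitz on domains exhausting $\R\times\R^{2n}$.
The change of variables is bi-Lipschitz, so the chain rule and \eqref{eq:ae} give
\[
\partial_sG_k+\ip{\nabla G_k}{Y_k(t_0+s/k,x)}\ge0\quad\text{almost everywhere}.
\]
Along a subsequence, $G_k$ converges locally uniformly to a Lipschitz function $G_\infty$, and the derivatives converge weakly-$*$ on bounded sets.
Together with \eqref{eq:strong}, this yields $\partial_sG_\infty+\{G_\infty,h_{t_0}\}\ge0$ almost everywhere.
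Since $G_\infty(s,0)=s\,\ell'(t_0)$, property (M) gives $\ell'(t_0)\ge0$.
\end{proof}

\subsection{Convex homogeneous Hamiltonians}

Let $\mathcal S$ be the set of non-negative convex functions on $\R^{2n}$ that are positively homogeneous of degree one.
For $h\in\mathcal S$, set
\[
V(h):=\{v\mid h(v)=h(-v)=0\}.
\]
By subadditivity, $V(h)$ is a linear subspace and $h$ is invariant under translation by its elements.
The set $\partial h(0)=\{\xi\mid\ip{\xi}{\cdot}\le h\}$ contains every gradient of $h$.

We first find one path from the origin along which $G$ does not decrease.

\begin{lemma}\label{lem:typical}
Let $h\in\mathcal S$, and let $G$ be a Lipschitz function on $\R\times\R^{2n}$ with $\partial_tG+\{G,h\}\ge0$ almost everywhere.
For any $a<b$ there is a Lipschitz path $\gamma\colon[a,b]\to h^{-1}(0)$ such that
\[
\gamma(a)=0,\qquad \dot\gamma\in J\partial h(0)\ \text{almost everywhere},\qquad G(b,\gamma(b))\ge G(a,0).
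\]
\end{lemma}

\begin{proof}
Let $\phi_k^t$ be the flow of the mollification $h^k$.
Its vector field takes values in the compact convex set $J\partial h(0)$.
The diffeomorphism $(t,x)\mapsto(t,\phi_k^{t-a}(x))$ preserves Lebesgue measure.
Hence, for almost every $x$,
\[
G(b,\phi_k^{b-a}(x))-G(a,x)\ge-\Lip(G)\,E_k(x),\qquad
E_k(x):=\int_0^{b-a}|\nabla h^k-\nabla h|(\phi_k^t(x))\,dt.
\]
For the same reason, there is $R$ independent of $k$ such that
\[
\int_{B_1}E_k\le(b-a)\,\|\nabla h^k-\nabla h\|_{L^1(B_R)}\longrightarrow0.
\]
We can therefore choose $k_j\to\infty$ and points $x_j\to0$ at which the first inequality holds and $E_{k_j}(x_j)\to0$.
A subsequence of the paths $t\mapsto\phi_{k_j}^{t-a}(x_j)$ converges uniformly.
The limit lies in $h^{-1}(0)$, because $h^k$ is constant along its own flow and $h^k\to h$ uniformly.
The other properties pass to the limit directly.
\end{proof}

\begin{proposition}\label{prp:homogeneous}
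Every $h\in\mathcal S$ has property \textup{(M)}.
\end{proposition}

\begin{proof}
We use downward induction on $d=\dim V(h)$.
Assume that property (M) holds for all elements of $\mathcal S$ with $\dim V>d$; for $d=2n$ this assumption is empty.
Let $h\in\mathcal S$ be such that $V:=V(h)$ has dimension $d$, and let $G$ be as in the definition of (M).

\medskip
\noindent(a) \emph{Suppose that $h$ has a zero $z\notin V$.}
Then $z$ is a minimum of $h$, so the constant path at $z$ is a generalized trajectory.
Its model is $h'(z;\cdot)$.
This function belongs to $\mathcal S$ and vanishes on $V+\R z$, so it has property (M) by induction.
By Lemma~\ref{lem:reduction}, $G(\cdot,z)$ is non-decreasing.
The same is true of $G(\cdot,\varepsilon z)$ for every $\varepsilon>0$, and hence of $G(\cdot,0)$.

Step (a) and the induction hypothesis together show the following:
\begin{equation}\label{eq:newzero}
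\text{if $\tilde h\in\mathcal S$ vanishes on $V$ and at some point outside $V$, then $\tilde h$ has property (M).}
\end{equation}
Indeed, either $V(\tilde h)$ is larger than $V$, or $V(\tilde h)=V$ and (a) applies to $\tilde h$.

From now on we assume that $h^{-1}(0)=V$, and we set $W:=V\cap J\partial h(0)$.

\medskip
\noindent(b) \emph{Suppose that $W=\{0\}$.}
The path of Lemma~\ref{lem:typical} lies in $V$, so its velocity lies in $W$.
It is therefore constant, and $G(b,0)\ge G(a,0)$ for all $a<b$.

\medskip
\noindent(c) \emph{Suppose that $W$ contains $w=J\xi\ne0$.}
Since $\ip{\xi}{\cdot}\le h$, the vector $\xi$ is orthogonal to $V$.
For $\sigma\in\R$, the function $h_\sigma:=h-\sigma\ip{\xi}{\cdot}$ is thus invariant under $V$ and vanishes on $V$.
The function $h$ is positive on the unit sphere of $V^\perp$, where $\ip{\xi}{\cdot}$ takes both signs.
Hence
\[
\{\sigma\mid h_\sigma\ge0\}=[-\alpha,\beta]\quad\text{with }0<\alpha,\beta<\infty.
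\]
By compactness of that sphere, each of $h_{-\alpha}$ and $h_\beta$ has a zero on it.
By \eqref{eq:newzero}, both have property (M).

Let $\sigma\in\{-\alpha,\beta\}$ and $y\in V$, and set $\tilde G(t,x):=G(t,x+y+t\sigma w)$.
Since $y+t\sigma w\in V$, we have
\[
\sigma w+J\nabla h_\sigma(x)=J\nabla h(x)=J\nabla h(x+y+t\sigma w).
\]
Therefore $\partial_t\tilde G+\{\tilde G,h_\sigma\}\ge0$ almost everywhere, and $t\mapsto G(t,y+t\sigma w)$ is non-decreasing.
In other words, $G$ is non-decreasing along every motion in $V$ with constant velocity $\beta w$ or $-\alpha w$.

Given $a<b$, put $\tau:=(b-a)/(\alpha+\beta)$.
Leave the origin at time $a$, move with velocity $\beta w$ for time $\alpha\tau$, and then with velocity $-\alpha w$ for time $\beta\tau$.
This motion is back at the origin at time $b$.
Hence $G(b,0)\ge G(a,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
For almost every $t$ we have $\xi(t)\in\partial H_t(\gamma(t))$.
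If $H_t$ is regular at $\gamma(t)$, the model \eqref{eq:model} is the support function of $\partial H_t(\gamma(t))-\xi(t)$.
This set contains $0$, so $h_t\in\mathcal S$.
If $-H_t$ is regular at $\gamma(t)$, then $-h_t\in\mathcal S$ in the same way.
In both cases $h_t$ has property (M) by Proposition~\ref{prp:homogeneous}, and Lemma~\ref{lem:reduction} applies.
\end{proof}

\section{Lipschitz symplectic maps and displacement energy}\label{sec:energy}

\subsection{Actions and boundary derivatives}

The condition $g^*\omega=\omega$ is imposed only almost everywhere in the interior.
The two elementary lemmas of this subsection carry it to the boundary.

\begin{lemma}\label{lem:action}
Let $K$ be a Lipschitz domain and $g\colon K\to\R^{2n}$ a Lipschitz symplectic map.
Each point of $K$ has a neighborhood in $K$ carrying a Lipschitz function $S$ such that
\begin{equation}\label{eq:action}
\int_{g\circ c}\lambda=\int_c\lambda+S(c(1))-S(c(0))
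\end{equation}
for every Lipschitz path $c$ in that neighborhood, parametrized by $[0,1]$.
If $K$ is simply connected, there is such a function on all of $K$.
\end{lemma}

\begin{proof}
Mollifying $g$ shows that $d(g^*\lambda)=g^*\omega$ in the sense of distributions on $\Int K$.
Thus the bounded form $g^*\lambda-\lambda$ is closed.
Every point has a neighborhood whose intersection with $\Int K$ is bi-Lipschitz homeomorphic to a convex open set.
There $g^*\lambda-\lambda=dS$ for a Lipschitz function $S$, which extends to the closure.

Let $c$ be a Lipschitz path in this open set.
By Fubini's theorem, for almost every small $y$ the path $c+y$ spends almost all its time at points where $g$ and $S$ are differentiable and $g^*\lambda-\lambda=dS$.
So \eqref{eq:action} holds for $c+y$, and then for $c$ by continuity of the action.
A path meeting $\partial K$ is the limit of its translates in the negative $s$-direction of a chart \eqref{eq:chart}, and these lie in the interior.

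The local functions $S$ are unique up to constants, so they glue when $K$ is simply connected.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $g\colon K\to K'$ be a bi-Lipschitz symplectic homeomorphism between Lipschitz domains with outer normals $\nu$ and $\nu'$.
For almost every $p\in\partial K$, the map $g|_{\partial K}$ has a derivative $A\colon T_p\partial K\to T_{g(p)}\partial K'$, and $A(J\nu(p))$ is a positive multiple of $J\nu'(g(p))$.
\end{lemma}

\begin{proof}
The map $g$ restricts to a bi-Lipschitz homeomorphism of the boundaries.
By Rademacher's theorem, for almost every $p$ both tangent hyperplanes and the derivative $A$ exist, and $A$ is invertible.

Let $u,v\in T_p\partial K$.
Using a chart, we find closed curves $c_r$ in $\partial K$ such that $(c_r-p)/r$ converges, with bounded Lipschitz constants, to the boundary of the parallelogram spanned by $u$ and $v$.
Then $(g\circ c_r-g(p))/r$ converges in the same way to the boundary of the parallelogram spanned by $Au$ and $Av$.
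By Lemma~\ref{lem:action}, $c_r$ and $g\circ c_r$ have equal actions.
Dividing by $r^2$ gives $\omega(Au,Av)=\omega(u,v)$.
Hence $A$ maps the kernel of $\omega$ on $T_p\partial K$ to its kernel on $T_{g(p)}\partial K'$, that is, $A(J\nu)=\kappa J\nu'$ with $\kappa\ne0$.
Moreover, $A$ induces a symplectic isomorphism of the quotients by these kernels.

Since $\det dg=1$ almost everywhere, $g$ preserves orientation, and so does its restriction to the boundary.
The boundary orientation is given by $J\nu$ followed by a symplectic basis of the quotient.
Therefore $\kappa>0$.
\end{proof}

\subsection{Invariance of generalized characteristics}

\begin{theorem}\label{thm:char}
Let $g\colon K\to K'$ be a bi-Lipschitz symplectic homeomorphism between Lipschitz domains, with $K$ one-sided.
If $\gamma$ is a generalized characteristic of $K$, then $g\circ\gamma$ is a generalized characteristic of $K'$.
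\end{theorem}

\begin{proof}
The statement is local, so we work in a chart \eqref{eq:chart} with $H$ one-sided.
The boundary is parametrized by $P(t,z):=(-H(t,z)+it,\,z)$.
The non-zero vectors of $JN_K(P(t,z))$ are the positive multiples of
\[
(-\tau+i,\ J\xi),\qquad(\tau,\xi)\in\partial H(t,z).
\]
Along $\gamma$, the coordinate $t$ thus increases at a rate bounded below with respect to arc length.
We may take it as the parameter and write $\gamma(t)=P(t,z(t))$.
By \eqref{eq:partial}, $z(t)$ is a generalized trajectory of the Hamiltonian $H_t$ on an open subset of $\C^{n-1}$, and $H_t$ is one-sided.

Fix $t_0$ at which $g\circ\gamma$ is differentiable, and set $C:=JN_{K'}(g(\gamma(t_0)))$.
Let $\eta$ be a vector with $\ip{\eta}{v}>0$ for all $v\in C\setminus\{0\}$.
By the definition of $N_{K'}$, we have $\ip{\eta}{J\nu'}>0$ wherever $\nu'$ is defined near $g(\gamma(t_0))$.
Consider the Lipschitz function
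\[
G(t,z):=\ip{\eta}{g(P(t,z))}.
\]
At points where $H$ is differentiable, $dP(1,J\nabla H_t)=J\nabla F=|\nabla F|\,J\nu$.
Hence Lemma~\ref{lem:boundary} gives
\[
\partial_tG+\{G,H\}=|\nabla F|\,\ip{\eta}{A(J\nu)}\ge0
\]
almost everywhere near $(t_0,z(t_0))$.
By Theorem~\ref{thm:bracket}, $\ip{\eta}{g\circ\gamma}$ is non-decreasing near $t_0$, so $\ip{\eta}{(g\circ\gamma)'(t_0)}\ge0$.

The closed convex cone $C$ contains no line, so the vectors $\eta$ above are dense in its dual cone.
It follows that $(g\circ\gamma)'(t_0)\in C$.
\end{proof}

The \emph{action spectrum} of a convex body $K$ is the set of actions of its non-constant closed generalized characteristics.
Its minimum is the Ekeland--Hofer--Zehnder capacity $c_{\mathrm{EHZ}}(K)$; see \cite{Cla81,AO14}.

\begin{corollary}\label{cor:ehz}
A bi-Lipschitz symplectic homeomorphism between convex bodies $K$ and $K'$ induces a bijection between their generalized characteristics, and it preserves the actions of the closed ones.
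In particular, $K$ and $K'$ have the same action spectrum, and $c_{\mathrm{EHZ}}(K)=c_{\mathrm{EHZ}}(K')$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:char} to the map and to its inverse, and use \eqref{eq:action} with a global function $S$.
\end{proof}

\subsection{Displacement energy}

Call a compact domain $D$ with smooth boundary \emph{star-shaped} if $\ip{x}{\nu(x)}>0$ on $\partial D$.
Since $A_{\min}(B(a))=a$, the next theorem contains Theorem~\ref{thm:intro-main}.

\begin{theorem}\label{thm:energy}
Let $D\subset\R^{2n}$ be a smooth star-shaped domain and $f\colon D\to\R^{2n}$ a bi-Lipschitz symplectic embedding.
If $K:=f(D)$ is a one-sided domain, then
\[
e(K)\ge A_{\min}(D).
\]
\end{theorem}

\begin{proof}
Set $g:=f^{-1}\colon K\to D$.

\medskip
\noindent(a) \emph{Smoothing the domain.}
Cover $\R^{2n}$ by finitely many charts \eqref{eq:chart} together with $\Int K$ and $\R^{2n}\setminus K$.
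On the charts let $F_j$ be the defining functions, and on the last two sets let $F_j$ be $-1$ and $1$ respectively.
Take a smooth partition of unity $(\chi_j)$ subordinate to this cover and put $F:=\sum\chi_jF_j$.
Then $F$ is Lipschitz, negative on $\Int K$, positive outside $K$, and equal to $1$ near infinity.

At $p\in\partial K$, all the $F_j$ that contribute to the sum vanish.
The sum and product rules for generalized gradients give
\[
\partial F(p)\subset\sum_j\chi_j(p)\,\partial F_j(p)\subset N_K(p)\setminus\{0\},
\]
where we used that $N_K(p)$ is convex and contains no line.
By compactness and upper semicontinuity, there is $c_1>0$ such that $|\xi|\ge c_1$ for all $\xi\in\partial F(p)$ and $p\in\partial K$.

Let $F^k$ be the mollification of $F$ and set $K_k:=\{F^k\le0\}$.
The zero sets of $F^k$ accumulate only on $\partial K$.
So for large $k$, zero is a regular value and $K_k$ is a smooth compact domain.
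Every neighborhood of $K$ eventually contains $K_k$, and a diffeomorphism displacing $K$ displaces a neighborhood of it.
Thus
\begin{equation}\label{eq:usc}
\limsup_k e(K_k)\le e(K).
\end{equation}
Write $X_k:=J\nabla F^k$.
Lemma~\ref{lem:limit} gives the following compactness property.
\begin{itemize}
\item[$(*)$] Any sequence of trajectories of $X_k$ on $\partial K_k$, defined on a fixed compact interval and with $k\to\infty$, has a subsequence converging uniformly to a generalized characteristic of $K$ of speed at least $c_1$.
\end{itemize}

\medskip
\noindent(b) \emph{The smoothed boundaries are uniformly of contact type.}
Let $S$ be the global function of Lemma~\ref{lem:action} for $g$, extended to a Lipschitz function on $\R^{2n}$.
Let $\gamma\colon[0,1]\to\partial K$ be a generalized characteristic of speed at least $c_1$.
By Theorem~\ref{thm:char}, $g\circ\gamma$ runs positively along a characteristic of $D$.
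Its length is at least $c_1/\Lip(f)$, and $\lambda(J\nu)=\frac12\ip{x}{\nu}$ is bounded below by a positive constant on $\partial D$.
Hence there is $c>0$, independent of $\gamma$, with
\[
\int_\gamma\lambda+S(\gamma(1))-S(\gamma(0))=\int_{g\circ\gamma}\lambda\ge4c.
\]
By $(*)$ and the continuity of the action, for large $k$ the left-hand side is at least $3c$ for every trajectory $\gamma\colon[0,1]\to\partial K_k$ of $X_k$.

Choose a smooth function $\tilde S$ with $|\tilde S-S|\le c$.
Let $\phi_k^s$ be the flow of $X_k$, and define
\[
u_k:=(\lambda+d\tilde S)(X_k),\qquad
w_k:=\int_0^1(1-s)\,u_k\circ\phi_k^s\,ds,\qquad
\lambda_k:=\lambda+d(\tilde S+w_k).
\]
Integration by parts gives $dw_k(X_k)=\int_0^1u_k\circ\phi_k^s\,ds-u_k$.
Consequently,
\begin{equation}\label{eq:contact}
\lambda_k(X_k)=\int_0^1u_k\circ\phi_k^s\,ds\ge c\quad\text{on }\partial K_k.
\end{equation}

\medskip
\noindent(c) \emph{A closed characteristic of small action.}
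By \eqref{eq:contact} and Proposition~\ref{prp:smooth}, $X_k$ has a closed trajectory $\gamma_k$ on $\partial K_k$ of action at most $e(K_k)+1/k$.
Let $T_k$ be its period.
Its action equals $\int_{\gamma_k}\lambda_k\ge cT_k$, so the periods are bounded by \eqref{eq:usc}.
No subsequence of them tends to zero, for otherwise $(*)$ would produce a constant path of speed at least $c_1$.

After passing to a subsequence, the $\gamma_k$ converge to a non-constant closed generalized characteristic $\gamma$ of $K$, whose action is at most $e(K)$.
By Theorem~\ref{thm:char}, the closed curve $g\circ\gamma$ is positively tangent to the smooth line field $\R J\nu$ of $\partial D$.
It therefore goes a positive number of times around a closed characteristic of $D$.
Using \eqref{eq:action} once more, we conclude that
\[
A_{\min}(D)\le\int_{g\circ\gamma}\lambda=\int_\gamma\lambda\le e(K).\qedhere
\]
\end{proof}

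\begin{remark}
Theorem~\ref{thm:bracket} asks for one-sidedness only at almost every time along the trajectory.
So in Theorems~\ref{thm:char} and~\ref{thm:energy}, one-sidedness may fail on any subset of $\partial K$ that meets every rectifiable curve in a set of length zero.
\end{remark}

\subsection{Examples and applications}

Our first application concerns displacement by non-smooth isotopies.
Let $H$ be a continuous, compactly supported Lipschitz Hamiltonian on $[0,1]\times\R^{2n}$.
A \emph{Lipschitz isotopy generated by $H$} is a family of homeomorphisms $\phi_t$ of $\R^{2n}$ with $\phi_0=\mathrm{id}$, such that $\phi_t(x)$ and $\phi_t^{-1}(x)$ are Lipschitz in $(t,x)$ and
\[
\partial_t\phi_t(x)=J\nabla H_t(\phi_t(x))\quad\text{for almost every }(t,x).
\]

\begin{theorem}\label{thm:isotopy}
Let $\phi$ be a Lipschitz isotopy generated by $H$, and assume that $H_t$ is one-sided for almost every $t$.
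\begin{enumerate}
\item The generalized trajectories of $H$ on $[0,1]$ are exactly the paths $t\mapsto\phi_t(x)$.
\item There are smooth Hamiltonians, supported in a fixed compact set, which converge uniformly to $H$ and whose flows converge uniformly to $\phi$.
That is, $\phi$ is a hameotopy in the sense of Oh--M\"uller~\cite{OM07}.
\item If $A$ and $B$ are compact and $A\cap\phi_1(B)=\emptyset$, then $\|H\|\ge e(A,B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G(t,x)$ be a component of $\phi_t^{-1}(x)$.
Differentiating $G(t,\phi_t(x))=G(0,x)$ in $t$ gives $\partial_tG+\{G,H\}=0$ almost everywhere.
By Theorem~\ref{thm:bracket} applied to $\pm G$, every generalized trajectory satisfies $\gamma(t)=\phi_t(\gamma(0))$.
By Lemma~\ref{lem:limit}, a generalized trajectory starts at every point.
This proves (i).

All trajectories are constant outside a fixed compact set.
Lemma~\ref{lem:limit} and (i) then show that the flows of $H^k$ converge uniformly to $\phi$.
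Smoothing each $H^k$ in time on a small enough scale proves (ii).
In (iii), the approximating time-one maps eventually move $B$ off $A$, and the Hofer norms of their Hamiltonians tend to $\|H\|$.
\end{proof}

In particular, the sheaf-theoretic lower bound for $e(A,B)$ in \cite{AI20} is also a lower bound for the energy of these isotopies.

The second application concerns the Poisson bracket.

\begin{proposition}\label{prp:smoothing}
Let $G$ and $H$ be compactly supported Lipschitz functions on $\R^{2n}$, with $H$ one-sided.
For every $\varepsilon>0$ there are compactly supported smooth functions $\tilde G,\tilde H$, uniformly $\varepsilon$-close to $G,H$, such that
\[
\|\{\tilde G,\tilde H\}\|_\infty\le\|\{G,H\}\|_{L^\infty}+\varepsilon.
\]
\end{proposition}

\begin{proof}
Set $M:=\|\{G,H\}\|_{L^\infty}$ and fix a small $\tau>0$.
Theorem~\ref{thm:bracket}, applied to $Mt\pm G$, gives $|G(\gamma(\tau))-G(\gamma(0))|\le M\tau$ for every generalized trajectory of $H$.
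By Lemma~\ref{lem:limit}, for large $k$ the flow $\phi^s$ of $\tilde H:=H^k$ satisfies $|G\circ\phi^\tau-G|\le M\tau+\tau^2$.
Choose a compactly supported smooth $G_0$ with $|G_0-G|\le\tau^2$, and set
\[
\tilde G:=\frac1\tau\int_0^\tau G_0\circ\phi^s\,ds.
\]
Then $\{\tilde G,\tilde H\}=(G_0\circ\phi^\tau-G_0)/\tau$ is bounded in absolute value by $M+3\tau$.
Moreover $|\tilde G-G|\le\tau^2+\tau\Lip(G)\Lip(H)$.
\end{proof}

Thus if $\{G,H\}=0$ almost everywhere, then $G$ and $H$ commute in the sense of Cardin--Viterbo~\cite{CV08}.

\begin{corollary}\label{cor:poisson}
Let $G_k,H_k$ be compactly supported Lipschitz functions on $\R^{2n}$, with $H_k$ one-sided.
Assume that they converge uniformly to compactly supported smooth functions $G,H$.
Then
\[
\|\{G,H\}\|_\infty\le\liminf_k\|\{G_k,H_k\}\|_{L^\infty}.
\]
\end{corollary}

\begin{proof}
For smooth $G_k$ and $H_k$ this is the theorem of Entov--Polterovich~\cite{EP10}; see also Buhovsky~\cite{Buh10}.
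Proposition~\ref{prp:smoothing} with $\varepsilon=1/k$ reduces the general case to that one.
\end{proof}

We end with three examples.
The first shows that the maps and domains in Theorem~\ref{thm:intro-main} can be singular on dense sets.

\begin{example}
Let $D_1,\dots,D_n\subset\C$ be convex bodies of area $a$ with $0$ in their interiors, and let $\|\cdot\|_j$ be the gauge of $D_j$.
Parametrize $\partial D_j$ by $\gamma_j\colon\R/a\Z\to\C$ with $\lambda(\dot\gamma_j)=1$, and set
\[
f_j(re^{2\pi i\theta}):=\sqrt{\pi/a}\;r\,\gamma_j(a\theta).
\]
Each $f_j$ is bi-Lipschitz and preserves $\lambda$.
The product map sends $B(a)$ onto the convex body $\{\sum_j\|w_j\|_j^2\le1\}$.
If the corners of the $D_j$ are dense in their boundaries, this map fails to be differentiable on a dense set, and the boundary of its image is $C^1$ on no open set.
\end{example}

\begin{example}
Let $K\subset\R^4$ be a convex polytope with a Lagrangian $2$-face.
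At an interior point $p$ of that face, $JN_K(p)$ is a two-dimensional cone tangent to the face.
Hence generalized characteristics leave $p$ in infinitely many directions.
By Theorem~\ref{thm:char}, there is no bi-Lipschitz symplectic homeomorphism from $K$ to a domain with smooth boundary.
\end{example}

\begin{example}\label{eg:saddle}
One-sidedness cannot be dropped from Theorem~\ref{thm:bracket}.
On $\C\times\C$, with coordinates $z=re^{i\theta}$ and $x+iy$, consider the Lipschitz functions
\[
H:=r\cos2\theta+x,\qquad G:=r\sin2\theta-2y.
\]
We have $\{r\sin2\theta,\,r\cos2\theta\}=2$ and $\{y,x\}=1$, so $\{G,H\}=0$ off the plane $\{z=0\}$.
The function $r\cos2\theta$ is even in $z$, so its generalized gradient at $z=0$ contains $0$.
Hence $t\mapsto(0,it)$ is a generalized trajectory of $H$, and along it $G=-2t$.
Note that $H$ is the difference of the convex functions $H+3|z|$ and $3|z|$.
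Saddles along curves, as in this example, are what our argument cannot handle for a general bi-Lipschitz image of a ball.
\end{example}

\end{document}
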